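\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{charter}
\usepackage{natbib}
\usepackage[left=2.5cm,top=3cm,bottom=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\pcf}{\texttt{pcf}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\PS}{\mathcal{P}_\Sigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Ordered Probabilistic Choice under\\ Patterns of Extremal Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chambers, Masatlioglu and Yildiz characterize the choice data identified by the Fr\'echet-Hoeffding lower bound, which makes every pair of choice sets countermonotonic. We let each pair be comonotonic, countermonotonic, or unrestricted, so that a model is a signed graph. Their condition extends to a single axiom that is necessary in every such model. We prove that the axiom characterizes the model if and only if the signed graph has no negative hole and no antibalanced odd antihole. When all signs are negative, this means that the graph is perfect. For these models, the size of the largest violation of the axiom determines the distance from the data to the model within a factor of three, with optimal constants. For general signed graphs, testing is NP-complete. When every pair is restricted, the axiom always suffices and an explicit quasi-copula gives the unique representation. This settles the empirical content of every nested composition of the two bounds.

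(JEL: C25, D01, D91)
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

An analyst who watches a population choose from several ordered menus sees one distribution for each menu. She does not see how the same person behaves across menus. \citet{CMY} (CMY) observe that this missing information is a copula, and they study its two extreme forms. Under the Fr\'echet-Hoeffding (FH) upper bound $M$, whoever chooses higher than someone else in one menu chooses weakly higher in every menu. This is the progressive random choice model of \citet{PRC}, which extends \citet{scrum} and fits all data. Under the FH-lower bound $W$, whoever chooses higher in one menu chooses weakly lower in every other. The main result of CMY, their Proposition 3, gives the empirical content of this hypothesis. Unless at most two menus show any randomness, the probabilities of departing from the top choices must sum to at most one, or those of departing from the bottom choices must do so.

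Both hypotheses treat all pairs of menus alike. In applications, some choices move together because they reflect the same trait, others move in opposite directions because they compete for the same attention or money, and about the remaining pairs the analyst has no view. We call such a specification a \emph{pattern}. The nested compositions of $M$ and $W$ that CMY propose in their Examples 4 and 5 are of this kind, and CMY do not determine their empirical content. Which data are consistent with a pattern? For which patterns is a test as simple as theirs enough?

We give three answers. First, the condition of CMY extends to an axiom, the \emph{Mistake Budget}, that is necessary for every pattern, and we find all patterns for which it is sufficient (Proposition \ref{main}). They are the ones that avoid two explicit kinds of configuration. If only the lower bound is imposed, the axiom is sufficient exactly when the restricted pairs form a perfect graph. The result of CMY is the case of a complete graph. Our characterization also holds for arbitrary distributions on the real line (Proposition \ref{real}). For general patterns we should not expect any simple test, because the problem is NP-complete (Proposition \ref{complexity}).

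Second, each of the $2^{\binom n2}$ patterns that restrict all pairs among $n$ menus has an explicit quasi-copula as its identification method (Proposition \ref{ident}). This family contains $M$, $W$ and all their nested compositions. The Mistake Budget is the empirical content of each of its members, and the weights of the choice types can be read off a tree.

Third, the characterization is quantitative. If the largest violation of the axiom has size $\delta$, then the distance from the data to the model lies between $\delta/3$ and $\delta$, whatever the number of menus and alternatives (Proposition \ref{stability}). Both constants are optimal already for $W$.

\subsection*{Related literature}

The condition under which $W$ yields a distribution is due to \citet{dall}. \citet{cheunglo} and \citet{lauzier} develop the resulting notion of pairwise countermonotonicity. With continuous marginals, a vector in which every pair is comonotonic or countermonotonic splits into at most two comonotonic blocks \citep{tiit,mcneil}. The much larger variety found here comes from atoms, which finite choice data always have. \citet{mohammed} limits which groups of risks may be positive at the same time, and gives explicit conditions for hierarchical caps and a polytope criterion in general. Those restrictions are exclusions above given thresholds, whereas ours fix entire bivariate distributions. When the restricted pairs form a chordal graph, one can pass from cliques to the whole graph by the gluing theorem of \citet{vorobev}. Our patterns need not be chordal.

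We use the strong perfect graph theorem \citep{spgt} and the polyhedral description of perfect graphs \citep{chvatal}. The latter already covers the case in which all signs are negative, all menus are binary, and each worse alternative has probability at most $1/2$. In general a pattern imposes inclusions as well as exclusions, and these combine to restrict pairs about which the pattern is silent. Closing such a system under implication, and then testing an associated graph for perfection, is an idea from the work on bidirected graphs and perfect $0,\pm1$ matrices \citep{johnson,sewell,boros,guenin}. Our Lemma \ref{perfect} is a version of that argument. The closed system, however, depends on the data. Our main new step is Lemma \ref{closure}, which shows that closing the system creates neither a forbidden configuration nor a violation of the axiom. This is what gives a criterion in terms of the pattern alone. The tree in Section \ref{sec:complete} is the standard representation of a cross-free family \citep{edmonds}.

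\section{Ordered Probabilistic Choice and Patterns}

\subsection{Preliminaries}

We work in the setting of CMY. A finite set of alternatives carries a strict linear \textbf{reference order} $\vartriangleright$, with weak version $\trianglerighteq$. There are \textbf{choice sets} $S_i$, indexed by $i\in N=\{1,\dots,n\}$, each with at least two alternatives. A \textbf{choice type} is an element $s$ of $\St=\prod_i S_i$. A \textbf{probabilistic choice function} (\pcf) $\rho$ specifies a distribution $\rho_i$ on each $S_i$. A distribution $\pi$ on $\St$ \textbf{represents} $\rho$ if its marginals are the $\rho_i$. We write $P_i(x)=\sum_{y\in S_i:\,x\trianglerighteq y}\rho_i(y)$.

For any number $k\geq1$ of arguments, the FH bounds are
\[
M(u_1,\dots,u_k)=\min_i u_i,\qquad W(u_1,\dots,u_k)=\max\Big\{1-\sum_i(1-u_i),\,0\Big\}.
\]
A \textbf{quasi-copula} is a function $Q:[0,1]^n\to[0,1]$ that is nondecreasing and $1$-Lipschitz in each argument, vanishes when some argument is $0$, and equals $u_i$ when all other arguments are $1$. It \textbf{identifies} $\rho$ if some probability distribution $\pi$ on $\St$ satisfies
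\begin{equation}\label{eq:identify}
\pi(\{t: s_i\trianglerighteq t_i\text{ for all }i\})=Q(P_1(s_1),\dots,P_n(s_n))\quad\text{for all }s\in\St .
\end{equation}
Such a $\pi$ is unique, and it represents $\rho$.

Call $i$ \textbf{active} if $\rho_i$ is not a point mass. Let $\bar s_i$ and $\underline s_i$ be the best and worst alternatives in $\supp\rho_i$, and define the \textbf{mistake probabilities}
\[
m_i^+=1-\rho_i(\bar s_i),\qquad m_i^-=1-\rho_i(\underline s_i).
\]
In this notation, the result that we extend reads as follows.

\medskip
\noindent\textbf{Theorem} (\citealp{dall}; CMY, Proposition 3). \emph{$W$ identifies $\rho$ if and only if at most two indices are active, or $\sum_i m_i^+\leq1$, or $\sum_i m_i^-\leq 1$.}
\medskip

We will reason with threshold events. For $x\in S_i$, let $T_i^+(x)=\{s:x\trianglerighteq s_i\}$ and let $T_i^-(x)$ be its complement. Under any representation, these have probabilities $p_i^+(x)=P_i(x)$ and $p_i^-(x)=1-P_i(x)$. We identify the signs $\pm$ with the numbers $\pm1$. A \textbf{cut} is a pair $(i,x)$ with $x\in\supp\rho_i\setminus\{\bar s_i\}$, and $T_i^+(x)$ and $T_i^-(x)$ are its two \textbf{sides}. Each side has probability strictly between $0$ and $1$. For active $i$, the number $m_i^\eps$ is the largest value of $p_i^\eps(x)$ over the cuts $(i,x)$.

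\subsection{Patterns}

\begin{definition}
A \textbf{pattern} $\Sigma$ is a simple graph on $N$, whose edges we call \textbf{links}, together with a sign $\sigma(i,j)\in\{+,-\}$ for each link. A representation $\pi$ of $\rho$ \textbf{conforms} to $\Sigma$ if, for each link $\{i,j\}$ and all $x\in S_i$ and $y\in S_j$,
\begin{equation}\label{eq:conform}
\pi\big(T_i^+(x)\cap T_j^+(y)\big)=
\begin{cases}
M(P_i(x),P_j(y))&\text{if }\sigma(i,j)=+,\\
W(P_i(x),P_j(y))&\text{if }\sigma(i,j)=-.
\end{cases}
\end{equation}
We write $\PS$ for the set of \pcf s that have a conforming representation. A pattern is \textbf{complete} if every pair is linked.
\end{definition}

Thus choices are comonotonic across a positive link and countermonotonic across a negative one. It is useful to restate this in terms of null sets. Write $\bar a$ for the complement of an event $a$, and say that $a$ and $b$ \textbf{repel} if $a\cap b$ or $\bar a\cap\bar b$ is null. Because
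\[
\pi(\bar a\cap\bar b)-\pi(a\cap b)=1-\pi(a)-\pi(b),
\]
this is equivalent to $\pi(a\cap b)=W(\pi(a),\pi(b))$. In particular, repelling events with $\pi(a)+\pi(b)\leq1$ are almost surely disjoint. Likewise, $\pi(a\cap b)=M(\pi(a),\pi(b))$ means that $a$ and $b$ are almost surely nested, that is, $a$ and $\bar b$ repel. Hence $\pi$ conforms to $\Sigma$ if and only if
\begin{equation}\label{eq:repel}
T_i^{\eps}(x)\text{ and }T_j^{\eps'}(y)\text{ repel whenever $\{i,j\}$ is a link and }\sigma(i,j)=-\eps\eps'.
\end{equation}

\subsection{The Mistake Budget}

A set $K\subseteq N$ is \textbf{opposed} if there are signs $(\eps_i)_{i\in K}$ such that $\sigma(i,j)=-\eps_i\eps_j$ for every link inside $K$. In words, all these links become negative once we read the choice sets with $\eps_i=-$ in reverse order. This is the antibalance of \citet{harary}. A \textbf{clique} is a set of pairwise linked indices, and a \textbf{rival set} is an opposed clique with at least three members. The signs of a rival set are unique up to reversing all of them.

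\medskip
\noindent\textbf{Mistake Budget.} For each rival set $K$ of active indices, with signs $(\eps_i)$,
\[
\sum_{i\in K}m_i^{\eps_i}\leq1\qquad\text{or}\qquad\sum_{i\in K}m_i^{-\eps_i}\leq1 .
\]

The axiom applies the condition of Dall'Aglio and CMY to each rival set. Its necessity is essentially their result, and we include a short proof.

\begin{proposition}\label{necessity}
For every pattern $\Sigma$, each $\rho\in\PS$ satisfies the Mistake Budget.
\end{proposition}

\begin{proof}
Let $\pi$ conform, and let $K$ be a rival set of active indices with signs $(\eps_i)$. For each $i\in K$, pick a cut $(i,x_i)$ and put $a_i=T_i^{\eps_i}(x_i)$. Call a pair $\{i,j\}$ \emph{disjoint} if $a_i\cap a_j$ is null, and \emph{covering} if $\bar a_i\cap\bar a_j$ is null. By \eqref{eq:repel}, each pair is at least one of the two.

For distinct $i,j,l$, it cannot be that $\{i,j\}$ is disjoint and $\{j,l\}$ is covering. Otherwise $a_i\subseteq\bar a_j\subseteq a_l$ almost surely, and $\{i,l\}$ is neither disjoint nor covering. Since $|K|\geq3$, either all pairs are disjoint and none is covering, or the reverse holds. Changing a single $x_i$ leaves some pair unaffected, so the same case occurs for all choices of cuts. In the first case, $\sum_{i\in K} p_i^{\eps_i}(x_i)\leq1$ for all choices, and maximizing gives $\sum_{i\in K} m_i^{\eps_i}\leq1$. In the second case, the same argument applies to the complements.
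\end{proof}

The Mistake Budget implies the following \textbf{threshold form}. For every rival set $K$ with signs $(\eps_i)$, and all $x_i\in S_i$ such that the numbers $p_i=p_i^{\eps_i}(x_i)$ lie in $(0,1)$,
\begin{equation}\label{eq:threshold}
\sum_{i\in K}p_i\leq1\qquad\text{or}\qquad\sum_{i\in K}(1-p_i)\leq1 .
\end{equation}
Indeed, all members of such a $K$ are active, $p_i\leq m_i^{\eps_i}$, and $1-p_i\leq m_i^{-\eps_i}$.

\section{Probabilistic choice induced by a pattern}

\subsection{A quasi-copula for each complete pattern}\label{sec:complete}

A \textbf{negative clique} is a nonempty clique all of whose links are negative. Singletons qualify. For a complete pattern $\Sigma$, define
\[
Q_\Sigma(u)=\min\{W(u_K): K\text{ is a negative clique}\},\qquad u_K=(u_i)_{i\in K}.
\]
This is a quasi-copula, since it is a minimum of nondecreasing $1$-Lipschitz functions and lies between $W$ and $M$. It equals $M$ if all links are positive and $W$ if all are negative.

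A \textbf{nested formula} is an expression built from $M$ and $W$ in which each variable appears exactly once. It defines a complete pattern, in which $\sigma(i,j)=+$ if the innermost operation enclosing both $u_i$ and $u_j$ is $M$, and $\sigma(i,j)=-$ if it is $W$.

\begin{proposition}\label{ident}
Let $\Sigma$ be complete.
\begin{itemize}
\item[i.] A representation of $\rho$ conforms to $\Sigma$ if and only if it satisfies \eqref{eq:identify} with $Q=Q_\Sigma$. Hence $Q_\Sigma$ identifies exactly the \pcf s in $\PS$, and each of them has a unique conforming representation.
\item[ii.] A nested formula with pattern $\Sigma$ equals $Q_\Sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
i. Setting all but two arguments of $Q_\Sigma$ equal to $1$ shows that \eqref{eq:identify} implies \eqref{eq:conform}. Conversely, let $\pi$ conform. Fix $s$, and put $a_i=T_i^+(s_i)$ and $u_i=P_i(s_i)$. We claim that
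\[
\pi\Big(\bigcap_{i\in K}a_i\Big)=W(u_K)\quad\text{for each negative clique }K.
\]
If $u_i+u_j\leq1$ for two members of $K$, both sides are zero. Otherwise the events $\bar a_i$, $i\in K$, are almost surely disjoint, and both sides equal $1-\sum_{i\in K}(1-u_i)$. The claim gives $\pi(\bigcap_{i\in N}a_i)\leq Q_\Sigma(u)$.

Now take a minimal nonempty $K$ with $\bigcap_{i\in K}a_i=\bigcap_{i\in N}a_i$ almost surely. By minimality, no two of its events are almost surely nested, so $K$ contains no positive link. As $\Sigma$ is complete, $K$ is a negative clique. Therefore $\pi(\bigcap_{i\in N}a_i)=W(u_K)\geq Q_\Sigma(u)$.

ii. We use induction on the formula. The outermost operation divides $N$ into blocks. If it is $M$, the negative cliques are those of the individual blocks, and the claim follows. If it is $W$, then, because $W$ is associative and nondecreasing, the formula is the minimum of $W(u_K)$ over the unions $K$ of one negative clique from each block. These unions are negative cliques, every negative clique lies in one of them, and enlarging $K$ does not increase $W(u_K)$.
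\end{proof}

The weights of the types can be found without inclusion-exclusion. Let $\pi$ conform to a complete pattern, and set $\sigma(i,i)=+$. From each cut, take one side of probability at most $1/2$ and call it a \textbf{deviation}. Two deviations $T_i^\eps(x)$ and $T_j^{\eps'}(y)$ are \textbf{aligned} if $\sigma(i,j)=\eps\eps'$. Aligned deviations are almost surely nested. Any other two repel, and so are almost surely disjoint.

List the deviations as $a_1,\dots,a_r$ in weakly decreasing order of probability, and put $a_0=\St$. Let the parent of $a_l$ be the last earlier deviation aligned with it, or $a_0$ if there is none. Each deviation lies in its parent. Two children of the same parent are not aligned, so they are disjoint. Hence, on the part of $a_l$ outside its children, the deviations that occur are exactly those on the path from $a_0$ to $a_l$. This determines a single type, whose weight is
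\begin{equation}\label{eq:weights}
\pi(a_l)-\sum_{b\text{ a child of }a_l}\pi(b).
\end{equation}
Each term is observed. In particular, the population has at most $1+\sum_i(|\supp\rho_i|-1)$ types.

\subsection{The Full Empirical Content of a Pattern}

We now allow arbitrary patterns. A \textbf{hole} is a set of at least four indices whose links form a single cycle through all of them. An \textbf{antihole} is a set of at least five indices whose unlinked pairs form such a cycle. Either is \textbf{odd} if it has an odd number of members. The sign of a cycle is the product of the signs of its links.

\begin{definition}
An \textbf{obstruction} is a hole with negative sign, or an odd antihole that is opposed.
\end{definition}

The following is our main result.

\begin{proposition}\label{main}
For any choice sets and any pattern $\Sigma$, the following are equivalent.
\begin{itemize}
\item[I.] $\PS$ is exactly the set of \pcf s that satisfy the Mistake Budget.
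\item[II.] $\Sigma$ has no obstruction.
\end{itemize}
Moreover, under II, the threshold form \eqref{eq:threshold} already implies that $\rho\in\PS$.
\end{proposition}

\begin{proof}
The argument is given in Section \ref{sec:proof}.
\end{proof}

A complete pattern has neither holes nor antiholes. If all links are negative, the obstructions are the odd holes and the odd antiholes, whose absence characterizes perfect graphs \citep{spgt}. Together with Proposition \ref{ident}, this gives two special cases.

\begin{corollary}\label{cor}
\begin{itemize}
\item[i.] For every complete pattern, and so for every nested formula, $Q_\Sigma$ identifies $\rho$ if and only if $\rho$ satisfies the Mistake Budget.
\item[ii.] If all links of $\Sigma$ are negative, the Mistake Budget characterizes $\PS$ if and only if the links form a perfect graph.
\end{itemize}
\end{corollary}

For $Q_\Sigma=W$, part i is the theorem of Dall'Aglio and CMY. Part i also shows that, in any pattern, the Mistake Budget holds exactly when the data on each clique, taken alone, have a conforming representation. So if a pattern has an obstruction, checking the cliques one at a time cannot establish that $\rho\in\PS$. The next result shows that the general problem is also computationally hard.

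\begin{proposition}\label{complexity}
Given a pattern $\Sigma$ and a \pcf\ $\rho$ with rational values, deciding whether $\rho\in\PS$ is NP-complete. On patterns with no obstruction, it can be decided in polynomial time.
\end{proposition}

\begin{proof}
Conforming representations are the nonnegative solutions of polynomially many linear equations with $0$-$1$ coefficients. A basic solution is a certificate of polynomial size, so the problem is in NP.

For hardness, we reduce from $3$-colorability. Given a graph $G$, introduce a binary choice set for each pair $(v,c)$ of a vertex $v$ and a color $c\in\{1,2,3\}$. Give its worse alternative probability $1/3$, and let $a_{v,c}$ be the event that this alternative is chosen. Put a negative link between $(v,c)$ and $(v,c')$ for $c\neq c'$, and between $(v,c)$ and $(w,c)$ for each edge $vw$. A representation conforms if and only if linked events are almost surely disjoint. In that case, exactly one of $a_{v,1},a_{v,2},a_{v,3}$ occurs for each $v$, so every type in the support is a proper coloring. Conversely, the uniform distribution over the three cyclic shifts of a proper coloring is a conforming representation.

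The second statement is proved at the end of Section \ref{sec:proof}.
\end{proof}

Our characterization does not depend on the choice sets being finite. For a real random variable $X_i$, put $m_i^+=\Pr(X_i<\operatorname{ess\,sup}X_i)$ and $m_i^-=\Pr(X_i>\operatorname{ess\,inf}X_i)$, and call $i$ active if $X_i$ is not almost surely constant. Conformity is still defined by \eqref{eq:conform}.

\begin{proposition}\label{real}
Let $\Sigma$ have no obstruction. Distributions $F_1,\dots,F_n$ on $\mathbb R$ are the marginals of a distribution that conforms to $\Sigma$ if and only if they satisfy the Mistake Budget.
\end{proposition}

\begin{proof}
Let $X_i\sim F_i$ and $f_k(x)=\max\{-k,\min\{k,2^{-k}\lfloor2^kx\rfloor\}\}$. The mass of $f_k(X_i)$ at the top of its support is at least $1-m_i^+$, and it converges to $1-m_i^+$ as $k\to\infty$. The same holds at the bottom with $m_i^-$. If $(X_i)_i$ conforms, then so does $(f_k(X_i))_i$, and necessity follows from Proposition \ref{necessity} by letting $k\to\infty$.

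If the $F_i$ satisfy the axiom, then so do the laws of the $f_k(X_i)$, and Proposition \ref{main} gives conforming distributions $\pi_k$. Their marginals converge weakly to the $F_i$, so a subsequence converges weakly to some $\pi$ with marginals $F_i$. Equation \eqref{eq:conform} holds for $\pi$ at continuity points $x$ of $F_i$ and $y$ of $F_j$, and hence everywhere by right-continuity.
\end{proof}

\subsection{The distance from the data to the model}

When the axiom fails, the analyst will want to know by how much the model misses the data. Define
\[
\dist_\Sigma(\rho)=\inf_{\rho'\in\PS}\ \max_{i\in N,\ x\in S_i}|P_i(x)-P'_i(x)|,
\]
where $P'_i$ is the cumulative distribution of $\rho'_i$. Next, take a rival set $K$ with $k$ members and signs $(\eps_i)$, and alternatives $x_i\in S_i$. With $p_i=p_i^{\eps_i}(x_i)$, consider
\begin{equation}\label{eq:violation}
\min\left\{\min_{i\in K}p_i,\ \ \min_{i\in K}(1-p_i),\ \ \frac{\sum_{i\in K}p_i-1}{k-2},\ \ \frac{\sum_{i\in K}(1-p_i)-1}{k-2}\right\}.
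\end{equation}
This is positive exactly when these thresholds violate \eqref{eq:threshold}. The first two entries reflect that a violation can also be removed by making one threshold event certain or impossible. Let $\delta_\Sigma(\rho)$ be the maximum of $0$ and all the numbers \eqref{eq:violation}.

\begin{proposition}\label{stability}
If $\Sigma$ has no obstruction, then for every \pcf\ $\rho$,
\[
\tfrac13\,\delta_\Sigma(\rho)\ \leq\ \dist_\Sigma(\rho)\ \leq\ \delta_\Sigma(\rho).
\]
The constants $1/3$ and $1$ are the best that hold for all $n$, even for the patterns with $Q_\Sigma=W$.
\end{proposition}

\begin{proof}
Write $\delta=\delta_\Sigma(\rho)$. If each cumulative probability moves by at most $\eta$, then \eqref{eq:violation} moves by at most $k\eta/(k-2)\leq3\eta$. Since $\delta_\Sigma$ vanishes on $\PS$ by Proposition \ref{necessity}, the lower bound follows.

For the upper bound, we move both tails of each $\rho_i$ to its median. Define $\rho'$ by $P_i'=\varphi\circ P_i$, where
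\[
\varphi(t)=\begin{cases}\max\{t-\delta,0\}&\text{if }t\leq1/2,\\ \min\{t+\delta,1\}&\text{if }t>1/2.\end{cases}
\]
The function $\varphi$ is nondecreasing and fixes $0$ and $1$, so $\rho'$ is a \pcf\ within distance $\delta$ of $\rho$. By Proposition \ref{main}, it suffices to verify \eqref{eq:threshold} for $\rho'$. We may assume $\delta>0$.

Take a rival set and thresholds for which all the new probabilities $p_i'$ lie in $(0,1)$. Then each old probability $p_i$ lies in $(\delta,1-\delta)$, and $p'_i=p_i\pm\delta$, where the plus sign occurs only if $p_i\geq1/2$. The first two entries of \eqref{eq:violation} for $\rho$ thus exceed $\delta$, so one of the last two is at most $\delta$. Reversing all the signs $\eps_i$ if necessary, we have
\[
\sum_{i\in K}p_i\leq1+(k-2)\delta .
\]
If two of the $p_i$ were at least $1/2$, this would fail, because each of the other $k-2\geq 1$ exceeds $\delta$. So the plus sign occurs at most once, and $\sum_{i\in K}p_i'\leq\sum_{i\in K}p_i-(k-2)\delta\leq1$.

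For sharpness, take $n\geq3$ binary choice sets with every pair negatively linked. Give each worse alternative probability $1/n+\eta$, where $\eta>0$ is small. Only $K=N$ yields a violation, and $\delta=n\eta/(n-2)$. Lowering these probabilities to $1/n$ gives a \pcf\ in $\PS$, whereas every \pcf\ at distance less than $\eta$ violates the Mistake Budget. Hence $\dist_\Sigma(\rho)/\delta=(n-2)/n$. This equals $1/3$ for $n=3$ and tends to $1$ as $n\to\infty$.
\end{proof}

Since $\PS$ is closed, Proposition \ref{main} shows that every pattern with an obstruction admits data with $\delta_\Sigma(\rho)=0<\dist_\Sigma(\rho)$. The hypothesis of Proposition \ref{stability} therefore cannot be weakened.

\section{Examples}

For brevity, we assume in this section that all indices are active, so that $m_i^++m_i^-\geq1$ for each $i$. Inactive indices can simply be deleted from a pattern.

\begin{example}[Nested aggregation]
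Example 4 of CMY is $M(W(u_1,u_2,u_3),u_4,\dots,u_n)$. For $n\geq4$, its maximal rival sets are $\{1,2,3,k\}$ with $k\geq4$, and their signs are $(+,+,+,-)$. The sums $m_1^++m_2^++m_3^+$ and $m_1^-+m_2^-+m_3^-$ cannot both be at most $1$, so the same half of the axiom must hold for every $k$. The formula therefore identifies $\rho$ if and only if, for some sign $\eps$,
\[
m_1^\eps+m_2^\eps+m_3^\eps+\max_{k\geq4}m_k^{-\eps}\leq1 .
\]
\end{example}

\begin{example}[Groups of choice sets]
Apply $M$ within each of the groups $G_1,\dots,G_r$, where $r\geq3$, and apply $W$ across groups. Example 5 of CMY has $r=3$. The maximal rival sets contain one index from each group, all with the same sign. If two of them differ in a single group, they share two indices $i$ and $j$. They cannot then satisfy opposite halves of the axiom, as this would give both $m_i^++m_j^+<1$ and $m_i^-+m_j^-<1$. So the formula identifies $\rho$ if and only if, for some sign $\eps$,
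\[
\sum_{g=1}^r\max_{i\in G_g}m_i^\eps\leq1 .
\]
\end{example}

\begin{example}[One mistake leads to another]
Consider $W(M(u_1,W(u_2,u_3)),u_4,u_5)$ with binary choice sets whose worse alternatives have probabilities $0.4$, $0.2$, $0.1$, $0.3$ and $0.2$. The lower bound $W$ rejects these data, but the nested formula identifies them. Formula \eqref{eq:weights} gives the following population.
\[
\begin{array}{l|cccccc}
\text{Choice sets with a mistake}&\emptyset&\{1\}&\{1,2\}&\{1,3\}&\{4\}&\{5\}\\ \hline
\text{Weight}&0.1&0.1&0.2&0.1&0.3&0.2
\end{array}
\]
\end{example}

\begin{example}[Dates and categories]
Suppose that each choice set has a date and a category. Link two choice sets negatively if they share either one, and leave the other pairs unrestricted. This is the line graph of a bipartite multigraph, which is perfect, and each of its cliques lies within one date or one category. Hence $\rho\in\PS$ if and only if $W$ identifies the data of each date and of each category separately. Different dates and categories may satisfy different halves of the axiom.
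\end{example}

\section{Conclusion}

The test that CMY derive for the FH-lower bound, applied to each rival set, is the entire empirical content of a pattern exactly when the pattern has no obstruction. For those patterns it also measures the misfit of the model, with constants that do not depend on the size of the data. Complete patterns have, in addition, a unique representation given by an explicit quasi-copula. An incomplete pattern does not ensure uniqueness, since two unlinked choice sets can be coupled freely when all others are inactive. Our results concern pairwise dependence that is extremal wherever it is specified. They do not cover the Fr\'echet and threshold families in CMY, whose bivariate margins are in general neither $M$ nor $W$.

\section{Proof of Proposition \ref{main}}\label{sec:proof}

A graph is \emph{perfect} if the chromatic number of each induced subgraph equals its clique number. A set of vertices is \emph{stable} if no two of them are adjacent. We use two published results.

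\medskip
\noindent\textbf{Theorem} \citep{spgt}. \emph{A graph is perfect if and only if it has no odd hole and no odd antihole.}

\medskip
\noindent\textbf{Theorem} \citep{chvatal}. \emph{If a nonnegative function on the vertices of a perfect graph sums to at most $1$ on each clique, then it is a convex combination of indicator functions of stable sets.}
\medskip

We will add links between cuts, so we need a more abstract object than a pattern. A \textbf{system} consists of the following.
\begin{itemize}
\item A finite set of cuts. Each has two sides $a$ and $\bar a$, with numbers $p(a)\in(0,1)$ and $p(\bar a)=1-p(a)$.
\item A simple graph on the cuts, whose edges are again called links.
\item A sign $\sigma(a,b)=\sigma(b,a)$ for any sides $a,b$ of two linked cuts, such that $\sigma(\bar a,b)=-\sigma(a,b)$.
\end{itemize}
Whenever we write $\sigma(a,b)$, it is understood that the cuts of $a$ and $b$ are distinct and linked. To compute the sign of a cycle, choose one side of each of its cuts and multiply the signs along the cycle. The result does not depend on the choice. A set of cuts is opposed if one side of each can be chosen so that all links inside the set are negative. Every triangle in an opposed set has negative sign. Obstructions are defined as before.

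For $k\geq3$, a system satisfies $(B_k)$ if, whenever $3\leq l\leq k$ and $a_1,\dots,a_l$ are sides with $\sigma(a_i,a_j)=-$ for all $i\neq j$,
\[
\sum_i p(a_i)\leq1\qquad\text{or}\qquad\sum_i p(\bar a_i)\leq1 .
\]
A \textbf{selection} contains exactly one side of each cut. It is \textbf{admissible} if it contains no pair $a,b$ with $\sigma(a,b)=-$ and $p(a)+p(b)\leq1$. A \textbf{solution} is a random admissible selection that contains each side $a$ with probability $p(a)$.

The system of $(\Sigma,\rho)$ has the cuts of $\rho$, with $p(T_i^\eps(x))=p_i^\eps(x)$. Distinct cuts $(i,x)$ and $(j,y)$ are linked if $i=j$ or if $\{i,j\}$ is a link of $\Sigma$. The signs are
\[
\sigma\big(T_i^\eps(x),T_j^{\eps'}(y)\big)=\eps\eps'\sigma(i,j),\qquad\text{where }\sigma(i,i)=+ .
\]

\begin{lemma}\label{translate}
The system of $(\Sigma,\rho)$ has the following properties.
\begin{itemize}
\item[i.] If $\Sigma$ has no obstruction, neither does the system.
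\item[ii.] If $\rho$ satisfies \eqref{eq:threshold}, the system satisfies $(B_k)$ for all $k$.
\item[iii.] If the system has a solution, then $\rho\in\PS$.
\end{itemize}
\end{lemma}

\begin{proof}
i. Two cuts with the same index are linked to each other and to the same other cuts. No hole or antihole contains such a pair. So the cuts of an obstruction have distinct indices, and these indices form an obstruction of $\Sigma$.

ii. A triangle in which two cuts have the same index has positive sign. So three or more pairwise negative sides $T_i^{\eps_i}(x_i)$ have distinct indices. These form a rival set with signs $(\eps_i)$, and \eqref{eq:threshold} applies.

iii. If $(i,x)$ and $(i,y)$ are cuts with $y\vartriangleright x$, an admissible selection cannot contain both $T_i^+(x)$ and $T_i^-(y)$. Hence each admissible selection is the list of sides that contain a unique type in $\prod_i\supp\rho_i$. A solution thus defines a distribution $\pi$ over these types with $\pi(a)=p(a)$ for each side, so $\pi$ represents $\rho$. If $\sigma(a,b)=-$, then also $\sigma(\bar a,\bar b)=-$, and one of the sums $p(a)+p(b)$ and $p(\bar a)+p(\bar b)$ is at most $1$. By admissibility, $a$ and $b$ repel. Every other threshold event either agrees almost surely with a side having the same index and sign, or has probability $0$ or $1$ and repels every event. Thus \eqref{eq:repel} holds.
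\end{proof}

We next describe an operation that makes implied restrictions explicit. Fix a cut $v$ and one of its sides $c$. For each cut $w$ linked to $v$, let $w^*$ be the side of $w$ with $\sigma(c,w^*)=+$. Partition the cuts linked to $v$ into two sets $D$ and $U$, in any way such that
\[
p(d^*)\leq p(c)\ \text{ for }d\in D,\qquad p(c)\leq p(u^*)\ \text{ for }u\in U .
\]
The \textbf{extension} at $(c,D,U)$ adds every missing link between some $d\in D$ and some $u\in U$, with $\sigma(d^*,u^*)=+$. We call these links \emph{new}. The motivation is that, in any solution, $d^*$ implies $c$ and $c$ implies $u^*$.

\begin{lemma}\label{closure}
Suppose that a system has no obstruction and satisfies $(B_k)$ for some $k\geq3$. Then, in its extension at $(c,D,U)$,
\begin{itemize}
\item[i.] $\sigma(d^*,u^*)=+$ for all $d\in D$ and $u\in U$,
\item[ii.] $(B_k)$ holds, and
\item[iii.] there is no obstruction.
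\end{itemize}
\end{lemma}

\begin{proof}
i. Only the original links need checking. If $\sigma(d^*,u^*)=-$, then $d^*,\bar c,u^*$ are pairwise negative. Their probabilities sum to more than $1$, because $p(\bar c)+p(u^*)\geq1$. So do those of their opposites, because $p(\overline{d^*})+p(c)\geq1$. This contradicts $(B_k)$.

Before turning to ii and iii, we record two facts. Let $A$ be a set of cuts that is opposed in the extension and contains a new link. Put $D'=A\cap D$, $U'=A\cap U$ and $R=A\setminus(D\cup U)$. Both $D'$ and $U'$ are nonempty. By i, each triangle $v,d,u$ with $d\in D$ and $u\in U$ is positive, so $v\notin A$.

\smallskip
\noindent\textbf{Fact 1:} \emph{Choose sides that make all links in $A$ negative. After replacing all of them by their opposites if necessary, the chosen sides are $d^*$ for every $d\in D'$ and $\overline{u^*}$ for every $u\in U'$.}

Indeed, by i, for each $d\in D'$ and each $u\in U'$, exactly one of $d^*$ and $u^*$ is chosen.

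\smallskip
\noindent\textbf{Fact 2:} \emph{If $du$ is a new link in $A$, then no $r\in R$ is linked to both $d$ and $u$.}

Otherwise $v,d,r,u$ is a hole of the original system. Its sign equals that of the triangle $d,r,u$ in the extension, which is negative because $A$ is opposed.

\smallskip
ii. Take between $3$ and $k$ pairwise negative sides, and let $A$ be the set of their cuts. We may assume that $A$ contains a new link. By Fact 2, $R$ is empty. By Fact 1, we may assume that the sides are $d^*$ for $d\in D'$ and $\overline{u^*}$ for $u\in U'$. We claim that
\begin{equation}\label{eq:two}
p(\bar c)+\sum_{d\in D'}p(d^*)\leq1\qquad\text{and}\qquad p(c)+\sum_{u\in U'}p(\overline{u^*})\leq1 .
\end{equation}
If $|D'|=1$, the first inequality holds by the definition of $D$. If $|D'|\geq2$, apply $(B_k)$ in the original system to $\bar c$ and the sides $d^*$, $d\in D'$, which are pairwise negative and number at most $k$. The probabilities of their opposites sum to more than $1$, since $p(c)+p(\overline{d^*})\geq1$ already for a single $d$. So the first inequality holds. The second is symmetric. Adding the two inequalities in \eqref{eq:two} gives $\sum_{D'}p(d^*)+\sum_{U'}p(\overline{u^*})\leq1$, as required.

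\smallskip
iii. An obstruction of the extension must contain a new link. We rule out the two kinds in turn.

\smallskip
\noindent\textbf{Case 1:} Let $H$ be a hole of the extension that contains a new link. We show that it is positive. Since $H$ has no triangle, $v\notin H$. The nonempty sets $H\cap D$ and $H\cap U$ are completely linked to each other, so each has one or two members.

If both have two members, these four cuts make up $H$, which is positive by i. If they are $\{d\}$ and $\{u\}$, replace the link $du$ by the path $d,v,u$. If one set has a single member and the other has two, replace that single member by $v$. In each of the last two situations, the result is a hole of the original system, because no new link remains and $v$ has exactly two neighbors in it. By i, it has the same sign as $H$. Hence $H$ is positive.

\smallskip
\noindent\textbf{Case 2:} Let $A$ be an opposed odd antihole of the extension that contains a new link. An opposed antihole with five members is a negative hole, so $|A|\geq7$ by Case 1. Let $C$ be the cycle formed by the pairs in $A$ that are unlinked in the extension. No edge of $C$ joins $D'$ to $U'$. Therefore, deleting $R$ from $C$ leaves at least two paths, which we call arcs, and each arc lies in $D'$ or in $U'$.

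We claim that each arc $J$ has an odd number of members. Let $r,r'\in R$ be the cuts just before and just after $J$ on $C$. Since there is another arc, $r$ and $r'$ are distinct and not consecutive on $C$. The set $J\cup\{r,r',v\}$ contains no new link, and its unlinked pairs form the cycle $v,r,J,r',v$. By Fact 1, the sign between $c$ and the chosen sides is constant on $J$. Adding one of $c$ and $\bar c$ to the chosen sides therefore shows that this set is opposed. If $|J|$ were even, it would be an opposed odd antihole of the original system, with $|J|+3\geq5$ members. This proves the claim.

Fix a direction on $C$, and group each arc with the member of $R$ that follows it. These groups are disjoint and have even size. As $|A|$ is odd, some member of $R$ is left over, and its predecessor on $C$ is also in $R$. So $C$ has four consecutive members $w,r,r',w'$ with $r,r'\in R$.

Let $du$ be any new link in $A$. By Fact 2, each of $r$ and $r'$ is adjacent on $C$ to $d$ or to $u$. This forces $\{d,u\}=\{w,w'\}$. Thus $ww'$ is the only new link in $A$. In the original system, the unlinked pairs of $A\setminus\{r,r'\}$ are then the remaining path of $C$ from $w'$ to $w$, together with the pair $ww'$. They form a cycle of odd length $|A|-2\geq5$. So $A\setminus\{r,r'\}$ is an opposed odd antihole of the original system, a contradiction.
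\end{proof}

For sides $a$ and $b$, write $a\to b$ if $a=b$, or if $\sigma(a,b)=+$ and $p(a)\leq p(b)$. Note that $a\to b$ is equivalent to $\bar b\to\bar a$, and that $a\to\bar a$ never holds. A system is \textbf{closed} if $\to$ is transitive.

\begin{lemma}\label{terminate}
A system that has no obstruction and satisfies $(B_3)$ can be made closed by a finite sequence of extensions, each of which adds at least one link. The resulting system has no obstruction and satisfies every $(B_k)$ that the original system satisfies.
\end{lemma}

\begin{proof}
Suppose that $a\to c\to b$ but not $a\to b$. Then $a,b,c$ are distinct and $\sigma(a,c)=\sigma(b,c)=+$, so they belong to three distinct cuts. Since $p(a)\leq p(c)\leq p(b)$, we can extend at $c$ with the cut of $a$ in $D$ and the cut of $b$ in $U$. By Lemma \ref{closure} i, $a\to b$ holds afterwards, so a link has been added. Parts ii and iii allow us to repeat this step, and there are only finitely many pairs of cuts.
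\end{proof}

The \textbf{conflict graph} $\Gamma$ of a system has the sides as its vertices, with $a$ and $b$ adjacent if $a\to\bar b$. Equivalently, $a$ and $b$ are adjacent if $b=\bar a$, or if $\sigma(a,b)=-$ and $p(a)+p(b)\leq1$.

\begin{lemma}\label{perfect}
Let $\Gamma$ be the conflict graph of a closed system with no obstruction.
\begin{itemize}
\item[i.] $\Gamma$ is perfect.
\item[ii.] If $(B_k)$ holds for all $k$, then $p$ sums to at most $1$ on each clique of $\Gamma$.
\item[iii.] If $p$ sums to at most $1$ on each clique of $\Gamma$, then the system has a solution.
\end{itemize}
\end{lemma}

\begin{proof}
i. Suppose that $Z$ is an odd hole or an odd antihole of $\Gamma$. The graph on $Z$ is regular of degree at least two, and distinct vertices have distinct sets of neighbors in $Z$.

First, no distinct $a,b\in Z$ satisfy $a\to b$. Otherwise, by transitivity, every neighbor of $b$ is a neighbor of $a$, and by regularity they have the same neighbors in $Z$. Second, no distinct $a,b\in Z$ satisfy $\bar a\to b$. Otherwise, take a neighbor $z\in Z\setminus\{b\}$ of $a$. Then $z\to\bar a\to b$, contrary to the first observation.

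The second observation excludes $b=\bar a$, so the members of $Z$ belong to distinct cuts. Suppose that the cuts of $a,b\in Z$ are linked. If $\sigma(a,b)=+$, then $a\to b$ or $b\to a$, which is impossible. So $\sigma(a,b)=-$, and then $a\to\bar b$ or $\bar a\to b$. The latter is impossible, so $a$ and $b$ are adjacent in $\Gamma$. Thus the links among the cuts of $Z$ correspond exactly to the edges of $\Gamma$ in $Z$, and all are negative for the sides in $Z$. These cuts form a negative hole or an opposed odd antihole, a contradiction. By the theorem of \citet{spgt}, $\Gamma$ is perfect.

ii. For a clique with one or two members, this follows from the definition of $\Gamma$. A larger clique cannot contain both $a$ and $\bar a$, since a third member $b$ would have $\sigma(a,b)=\sigma(\bar a,b)=-$. So its members $a_1,\dots,a_k$ are pairwise negative. Since $p(\bar a_1)+p(\bar a_2)\geq1$, we have $\sum_ip(\bar a_i)>1$, and $(B_k)$ gives $\sum_ip(a_i)\leq1$.

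iii. By i and the theorem of \citet{chvatal}, there is a random stable set of $\Gamma$ that contains each side $a$ with probability $p(a)$. It never contains both $a$ and $\bar a$. As $p(a)+p(\bar a)=1$, it almost surely contains exactly one of them. It is therefore a selection, and it is admissible because it is stable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Suppose that II holds. By Proposition \ref{necessity}, each $\rho\in\PS$ satisfies the Mistake Budget, which in turn implies \eqref{eq:threshold}. It remains to show that \eqref{eq:threshold} implies $\rho\in\PS$. By Lemma \ref{translate}, the system of $(\Sigma,\rho)$ has no obstruction and satisfies every $(B_k)$. Lemma \ref{terminate} turns it into a closed system with the same properties, and this system has a solution by Lemma \ref{perfect}. Extensions only add restrictions, so this is also a solution of the original system. Lemma \ref{translate} iii gives $\rho\in\PS$.

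Now suppose that $\Sigma$ has an obstruction $A$. We construct a \pcf\ outside $\PS$ that satisfies the Mistake Budget. Let $\rho_i$ be a point mass for $i\notin A$. For $i\in A$, let $\rho_i$ be supported on two alternatives, the worse of which is $x_i$.

\smallskip
\noindent\textbf{Case 1:} $A$ is a negative hole. Give $a_i=T_i^+(x_i)$ probability $1/2$ for each $i\in A$. No three active indices are pairwise linked, so the Mistake Budget holds. Under a conforming representation, almost surely $a_j=a_i$ across each positive link of $A$, and $a_j=\bar a_i$ across each negative one. Going once around the hole gives $a_i=\bar a_i$ almost surely, which is impossible.

\smallskip
\noindent\textbf{Case 2:} $A$ is an opposed antihole with signs $(\eps_i)$ and $2k+1$ members, where $k\geq2$. Give $a_i=T_i^{\eps_i}(x_i)$ probability $1/k$, so that $m_i^{\eps_i}=1/k$. Each clique in $A$ has at most $k$ members, so the Mistake Budget holds. Under a conforming representation, $a_i$ and $a_j$ are almost surely disjoint whenever $i$ and $j$ are linked, by \eqref{eq:repel} and $2/k\leq1$. Among any three members of $A$, two are linked. Hence almost surely at most two of the events $a_i$ occur. Yet their expected number is $(2k+1)/k>2$, a contradiction.
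\end{proof}

\begin{proof}[Proof of the second statement of Proposition \ref{complexity}]
Let $\Sigma$ have no obstruction. Form the system of $(\Sigma,\rho)$ and check $(B_3)$. If it fails, then $\rho\notin\PS$, by Proposition \ref{necessity} and Lemma \ref{translate} ii. Otherwise, close the system as in Lemma \ref{terminate}, which takes polynomial time. The conflict graph $\Gamma$ is perfect by Lemma \ref{perfect} i.

If $\rho\in\PS$, then every $(B_k)$ holds before and after the extensions, so $p$ sums to at most $1$ on each clique of $\Gamma$ by Lemma \ref{perfect} ii. The converse follows from Lemmas \ref{perfect} iii and \ref{translate} iii. It remains to find a clique of maximum weight in a perfect graph, which can be done in polynomial time \citep{gls}.
\end{proof}

\end{document}
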